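# The steady free overfall: existence, uniqueness and the critical discharge

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a free overfall, or waterfall, a stream runs along a horizontal bed, leaves it at a sharp edge and falls as a jet. We solve this classical problem for the full equations of plane irrotational flow. A steady overfall with discharge $m$ and total head $H$ exists if and only if $m^2\le g(2H/3)^3$. It is unique among flows with positive horizontal velocity, with no condition imposed at upstream infinity. In particular, the approaching stream is always asymptotically uniform, with Froude number $F\ge1$, and every such $F$ occurs, including $F=1$. We also find the asymptotic parabola of the jet and the rate at which the upstream depth is approached. The construction adapts the variational scheme used by Du and Wang for colliding jets.

## 1. Introduction

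A steady plane irrotational flow of an ideal incompressible fluid under gravity satisfies
$$u_x+v_y=0,\qquad u_y-v_x=0,\qquad \tfrac12(u^2+v^2)+P+gy=gH. \tag{1.1}$$
Here $(u,v)$ is the velocity, $P$ is the excess over atmospheric pressure divided by the density, and the constant $H$ is the total head.

We consider a stream of discharge $m>0$ which arrives along the bed
$$N=\{(x,0): x\le0\}$$
and separates from it at the *brink* $(0,0)$. Its upper surface is free everywhere, and its lower surface is free beyond the brink. We choose units in which $m=g=1$, so that $H$ is the only parameter.

### 1.1. Free overfall problem and main results

**Free overfall problem.** Given $H$, find a flow of unit discharge which leaves the bed tangentially at the brink and falls to infinite depth between two surfaces at atmospheric pressure.

**A solution to the free overfall problem** is a quintuple $(u,v,P,\Gamma_0,\Gamma_1)$ with the following properties.

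1. $\Gamma_0=\{y=\zeta(x),\ x>0\}$ and $\Gamma_1=\{y=\eta(x)\}$, where $\zeta,\eta\in C^1(\mathbb R)$, $\zeta<\eta$, $\zeta=0$ on $(-\infty,0]$, and $\eta(x)\to-\infty$ as $x\to+\infty$. In particular $\zeta(0+)=0$ (*continuous fit*) and $\zeta'(0+)=0$ (*smooth fit*).
2. In $\Omega=\{\zeta(x)<y<\eta(x)\}$, the functions $u,v,P\in C^1(\Omega)\cap C(\overline\Omega)$ solve (1.1). The velocity is tangent to $\partial\Omega$, and $\int_\zeta^\eta u\,dy=1$.
3. $u>0$ in $\overline\Omega$.
4. $P=0$ on $\Gamma_0\cup\Gamma_1$.

Nothing is assumed as $x\to-\infty$, and the surfaces need not be monotone.

For $H\ge3/2$, define $d$, $F$ and $M_d$ by
$$d+\frac1{2d^2}=H,\quad 0<d\le1,\qquad F=d^{-3/2},\qquad M_d=\frac1d+\frac{d^2}2 .$$
These are the depth, the Froude number and the momentum flux of the shallower uniform stream with head $H$. As $H$ runs over $[3/2,\infty)$, $F$ runs over $[1,\infty)$.

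**Theorem 1.1 (Existence).** *The free overfall problem has a solution if and only if $H\ge3/2$. For such $H$ there is a solution with analytic free surfaces such that*
$$\eta'<0\ \text{ on }\mathbb R,\qquad \zeta'<0,\quad \zeta''<0\ \text{ on }(0,\infty),$$
$$v<0,\qquad P>0,\qquad 1/d<u<\sqrt{2H}\quad\text{in }\Omega,$$
*and whose depth at the brink satisfies*
$$\frac{2F^2}{2F^2+1}<\frac{\eta(0)}d<1 . \tag{1.2}$$

**Theorem 1.2 (Uniqueness).** *For each $H\ge3/2$ there is only one solution.*

**Theorem 1.3 (Asymptotic behavior).** *As $x\to-\infty$, the solution satisfies $\eta\to d$ and $(u,v)\to(1/d,0)$ uniformly. Moreover,*
$$1-\eta(x)\sim\frac4{3x^2}\quad\text{if }F=1,\qquad\quad \log(d-\eta(x))\sim\frac{\kappa x}d\quad\text{if }F>1, \tag{1.3}$$
*where $\kappa\in(0,\pi/2)$ solves $\tan\kappa=F^2\kappa$.*

*Put $M=M_d$ and $V(y)=\sqrt{2(H-y)-M^2}$. As $y\to-\infty$,*
$$u=M+O(|y|^{-1}),\qquad v=-V(y)+O(|y|^{-1}),\qquad P=O(|y|^{-1/2}). \tag{1.4}$$
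*The streamline with discharge $p\in[0,1]$ below it is $x=X(y,p)$, where, for a constant $x_\infty$,*
$$X(y,p)=x_\infty+MV(y)+\frac{p-\frac12}{V(y)}+O(|y|^{-1}). \tag{1.5}$$

**Remark 1.1.** In physical units the condition $H\ge3/2$ reads $m\le\sqrt g\,(2H/3)^{3/2}$. This is Bélanger's maximal discharge, usually derived from the hydrostatic approximation. By Theorem 1.1 it is exact for the overfall, and it is attained. By Theorem 1.2, no subcritical stream, wave train or solitary wave can stand upstream of the brink.

**Remark 1.2.** The lower bound in (1.2) is the familiar momentum estimate of hydraulics. At $F=1$ it equals $2/3$, while Rouse [14] measured $0.715$. We do not compute the exact ratio.

### 1.2. Motivation and history of the problem

Since Rouse's experiments [14], the depth at the brink has been used to measure discharge. This presupposes that a critical overfall exists and is unique. Southwell and Vaisey [16] computed the flow by relaxation. Clarke [5] gave an expansion for large $F$, and Naghdi and Rubin [13] solved an approximate model. Accurate computations are due to Dias and Tuck [6] and to McLean, Bowles, Scheichl and Vanden-Broeck [12], among others. This literature points to one waterfall for each $F\ge1$.

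The closest rigorous results concern jets that are confined between two walls upstream. Keady and Norbury [8] constructed the jet from a horizontal slot when gravity is sufficiently weak. Alt, Caffarelli and Friedman [2, 3], building on [1], constructed jets from nozzles, without and with gravity. For recent work on the uniqueness of asymmetric jets, see Cheng and Gu [4]. Du and Wang [7] used the variational method for two colliding axially symmetric jets, whose outgoing sheet has thickness tending to zero.

In the overfall the upper surface is free all the way upstream, where it could carry waves, and gravity is not small. We know of no earlier existence proof that covers the critical overfall or the whole supercritical range. Nor do we know of an earlier uniqueness or nonexistence theorem for this problem.

### 1.3. Methodology

We take the following scheme from [7], where it is developed from [1, 2]. One minimizes a truncated functional for a stream function with two free level sets. Monotonicity in $x$ makes the free boundaries graphs over the transverse variable. A free boundary may start anywhere on the line through the edge, and a parameter is used to bring it to the edge. Finally, the thinning jet is studied on the scale of its own thickness.

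Three changes are needed here. First, near $F=1$ the approaching stream does not minimize the natural energy. It does so once the Bernoulli function is frozen above the level $y=d$, and we show that the flow never reaches that level. Second, our functional is invariant under horizontal translation, so the fitting parameter is simply the position of the jet. Third, we rescale the jet by means of its complex potential, which works also for solutions that are not minimizers.

For uniqueness we slide the constructed solution against an arbitrary one. Upstream we use dilations, as in the comparison method of Lavrentiev and Serrin [15]. These remain effective at $F=1$. Downstream we need a lower bound on the momentum flux. Its proof adapts the flow force flux function of Kozlov, Lokharu and Wheeler [10], as used by Lokharu [11]. The accompanying bound on the depth goes back, for periodic waves, to Keady and Norbury [9].

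Section 2 formulates the problem and proves a priori estimates. Sections 3, 4 and 5 treat existence, uniqueness and asymptotics. The Appendix contains the facts on minimizers that we use.

## 2. Mathematical setting of the free boundary problem

Put $Q(y)=2(H-y)$ and introduce the stream function by $u=\psi_y$, $v=-\psi_x$. Then
$$\begin{cases}\Delta\psi=0&\text{in }\Omega,\\ \psi=0\ \text{ on }N\cup\Gamma_0,\qquad \psi=1&\text{on }\Gamma_1,\\ |\nabla\psi|^2=Q(y)&\text{on }\Gamma_0\cup\Gamma_1.\end{cases} \tag{2.1}$$
We extend $\psi$ by $0$ below $\Omega$ and by $1$ above it.

For $H>0$, the function $y^2Q(y)$ increases strictly on $[0,2H/3]$, reaches the value $(2H/3)^3$, and then decreases. Consequently
$$\{y>0: y^2Q(y)\ge1\}\ \text{ is empty if } H<\tfrac32,\ \text{ and is an interval with left end } d \text{ otherwise.} \tag{2.2}$$

### 2.1. The complex potential

Let $\Sigma=\{f=\phi+i\psi:0<\psi<1\}$. The domain $\Omega$ is bounded by two disjoint simple curves which go to infinity at both ends. By the theorems of Riemann and Carathéodory there is a conformal map $x+iy=Z(f)$ of $\Sigma$ onto $\Omega$ with $Z(0)=0$, which takes the lower and upper sides of $\Sigma$ homeomorphically onto $N\cup\Gamma_0$ and $\Gamma_1$. The imaginary part of $Z^{-1}$ is the stream function, since both are bounded harmonic functions with the same boundary values. Write
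$$1/Z'=u-iv=qe^{i\theta}=e^{G},\qquad G=\tau+i\theta .$$
The *free part* of $\partial\Sigma$ is the complement of $\{\psi=0,\ \phi\le0\}$.

**Definition 2.1.** A *falling stream* is a holomorphic map $Z\in C^1(\overline\Sigma)$, with $Z'\neq0$ in $\overline\Sigma$, such that:

- $y=\theta=0$ on $\{\psi=0,\ \phi\le0\}$, and $q^2=Q(y)$ on the free part;
- $\theta$ is bounded in $\Sigma$, and $y$ is bounded for $\phi\le0$;
- $y(\phi,0)$ and $y(\phi,1)$ tend to $-\infty$ as $\phi\to+\infty$.

Every solution gives a falling stream, because $|\theta|<\pi/2$ and $\eta<H$.

A falling stream is smooth on $\overline\Sigma\setminus\{0\}$. On the bed this follows by reflection. On the free part it follows by bootstrapping in the relation $\tau=\frac12\log Q(y)$. Differentiating this relation and using $y_\phi=-q^{-1}\sin\theta$, we get
$$\theta_\psi=\tau_\phi=q^{-3}\sin\theta,\qquad (q^3)_\phi=3\sin\theta\qquad\text{on the free part.} \tag{2.3}$$

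**Lemma 2.2.** *Let $|\phi_0|>r>0$, and suppose that $q\ge c>0$ on the free part where $|\phi-\phi_0|\le r$. Then each derivative of $G$ of positive order is bounded for $|\phi-\phi_0|\le r/2$, by a constant depending only on its order, $r$, $c$ and $\sup|\theta|$.*

*Proof.* On each side of the strip, the bounded harmonic function $\theta$ has either zero Dirichlet data or, by (2.3), bounded Neumann data. So it is bounded in $C^\alpha$ on a smaller rectangle. By (2.3), the Neumann data are then bounded in $C^\alpha$. Iterating the Schauder estimates bounds all derivatives of $\theta$, and hence of $G$. ∎

With $P=\frac12(Q(y)-q^2)$, the form
$$u\,d\psi+P\,dy=\tfrac12\operatorname{Im}\big((u-iv)^2\,dZ\big)+\tfrac12Q(y)\,dy$$
is closed and vanishes along $\partial\Sigma$. Hence the *momentum flux*
$$M=\int (u\,d\psi+P\,dy) \tag{2.4}$$
is the same for all curves joining the lower side of $\Sigma$ to the upper side.

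For $h<H$ and $c=\sqrt{Q(h)}$, define in $\{\phi<0\}$
$$\Phi(\phi,\psi)=\operatorname{Re}\int_0^\psi\frac{(1-cZ')^2}{Z'}\,d\psi'=\int_0^\psi u\,d\psi'-2c\psi+c^2y. \tag{2.5}$$
The first integrand is holomorphic and is real on the bed. So $\Phi$ is the imaginary part of one of its primitives, and is harmonic.

On a segment $\phi=\text{const}$ we have $q^2\,dy=u\,d\psi$. For $\phi<0$, (2.4) therefore reads $2M=\int_0^1u\,d\psi+\int_0^{y(\phi,1)}Q$. It follows that
$$\Phi(\phi,0)=0,\qquad \Phi(\phi,1)=(y(\phi,1)-h)^2+2M-2c-h^2. \tag{2.6}$$

### 2.2. The jet in the far field

**Lemma 2.3.** *For every falling stream there is $D>0$ such that its part in $\{y\le-D\}$ is described by a smooth function $x=X(y,p)$, $p=\psi\in[0,1]$, with $X_p>0$. The estimates (1.4) and (1.5) hold, with $M$ given by (2.4).*

*Proof.* On both sides of $\Sigma$, $q\to\infty$ as $\phi\to+\infty$. By Lemma 2.2 and (2.3), every limit of translates of $\theta$ toward $\phi=+\infty$ is a bounded harmonic function with zero Neumann data. Such a function is constant. Thus $G'\to0$ and $q\to\infty$, uniformly in $\psi$.

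We improve this to
$$G'=O(q^{-3}). \tag{2.7}$$
Fix $\phi_1$ so large that $|G'|\le1/3$ for $\phi\ge\phi_1$. Let $\phi_0>\phi_1$ and $q_0=q(\phi_0,0)$. Then $q^{-3}\le Cq_0^{-3}\cosh(\phi-\phi_0)$ for $\phi\ge\phi_1$. By (2.3), the bounded harmonic function $\tau_\phi$ satisfies
$$|\tau_\phi|\le Cq_0^{-3}\cosh(\phi-\phi_0)\cos(\psi-\tfrac12)$$
on the boundary of the half-strip $\{\phi>\phi_1\}$, with $C$ independent of $\phi_0$. The right side is harmonic, so the inequality holds inside. Hence $\tau_\phi=O(q^{-3})$.

The boundary values $q^{-3}\sin\theta$ of $\tau_\phi$ have their first two derivatives of size $O(q^{-3})$. The Schauder estimates give $\tau_{\psi\psi}=-\tau_{\phi\phi}=O(q^{-3})$. The image of a segment $\phi=\text{const}$ has length $O(q^{-1})$, so
$$\int_0^1\tau_\psi\,d\psi=\frac12\log\frac{Q(y(\phi,1))}{Q(y(\phi,0))}=O(q^{-3}).$$
Hence $\tau_\psi=O(q^{-3})$, and (2.7) follows.

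Along such a segment the velocity therefore varies by $O(q^{-2})$, and $P$ varies by $O(q^{-1})$. Since $P=0$ at the ends, $P=O(q^{-1})$. Now (2.4) gives $u=M+O(q^{-2})$, and so
$$v^2=Q(y)-2P-u^2=V^2+O(q^{-1}).$$
Thus $v$ has a fixed sign for large $\phi$. It is negative because $y\to-\infty$. As $q^2\sim V^2\sim2|y|$, we obtain (1.4).

It follows that $(y,\psi)$ are coordinates at large depth, with
$$X_p=-\frac1v=\frac1V+O(V^{-4}),\qquad X_y=\frac uv .$$
On a horizontal section, (2.4) reads $\int_0^1u\,dp=M$. Therefore
$$\frac d{dy}\int_0^1X\,dp=-\frac MV+O(V^{-4})=(MV)'+O(y^{-2}).$$
Integrating in $y$ and using the formula for $X_p$ gives (1.5). ∎

### 2.3. The approaching stream

**Lemma 2.4.** *If the free overfall problem has a solution, then $H\ge3/2$ and $M\ge M_d$. Moreover, for each $\lambda>1$ there is $R$ such that*
$$\psi(x,y)\le\lambda y/d\qquad\text{for }x\le-R,\ y\ge0. \tag{2.8}$$

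*Proof.* Let $h=\liminf_{\phi\to-\infty}y(\phi,1)\in[0,H]$, and choose $\phi_n\to-\infty$ with $y(\phi_n,1)\to h$. By (2.3), $y=H-q^2/2$ is uniformly continuous on the upper side. So a subsequence of $y(\cdot+\phi_n,\cdot)$ converges locally uniformly in $\overline\Sigma$ to a bounded harmonic function $Y$, with
$$Y(\phi,0)=0,\qquad h=Y(0,1)\le Y(\phi,1)\le H.$$

Suppose that $h=H$. Then $Y=H\psi$. The translates of $\tau$ are therefore locally bounded on $\psi=\frac12$, while they tend to $-\infty$ locally uniformly on $\psi=1$. But for a test function $\chi\ge0$, the relation $\tau_\psi=-\theta_\phi$ gives
$$\int\big(\tau(\phi,1)-\tau(\phi,\tfrac12)\big)\chi(\phi-\phi_n)\,d\phi=\int_{1/2}^1\!\int\theta\,\chi'(\phi-\phi_n)\,d\phi\,d\psi ,$$
which is bounded. This is a contradiction.

Hence $c=\sqrt{Q(h)}>0$. By (2.3) and Lemma 2.2, we may assume that the translates of $Z'$ converge smoothly near the segment $\phi=0$. At $(0,1)$ we have $Y_\phi=0$, $|\nabla Y|=1/c$, and $Y_\psi\ge0$ because $u>0$. So the limit of $Z'$ there is $Y_\psi=1/c$.

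The maximum principle gives $Y\ge h\psi$, with equality at $(0,1)$. Hence $1/c\le h$, that is, $h>0$ and $h^2Q(h)\ge1$. By (2.2), $H\ge3/2$ and $h\ge d$.

Next take $\Phi$ with these values of $h$ and $c$. It is bounded for $\phi<0$, by (2.5), (2.6) and $u>0$. A subsequence of its translates converges to a bounded harmonic function $\Phi_\infty$ with boundary values
$$\Phi_\infty(\phi,0)=0,\qquad \Phi_\infty(\phi,1)=(Y-h)^2+\Phi_*,\qquad \Phi_*=2M-2c-h^2 .$$
By (2.5), $\partial_\psi\Phi_\infty(0,1)=0$. If $\Phi_*<0$, then $\Phi_\infty$ is nonconstant and attains its minimum at $(0,1)$, contrary to Hopf's lemma. Thus
$$2M\ge\sigma(h),\qquad\text{where }\ \sigma(t)=2\sqrt{Q(t)}+t^2 .$$
By (2.2), $\sigma'(t)=2t-2Q(t)^{-1/2}\ge0$ on $[d,h]$. Hence $2M\ge\sigma(d)=2M_d$.

Finally, given $0<\delta<d$, choose $\phi_1<0$ so that $y\ge0$ and $y(\phi,1)\ge d-\delta$ for $\phi\le\phi_1$. The maximum principle gives
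$$y\ge(d-\delta)\psi-2d\,e^{\phi-\phi_1}\sin\psi\qquad\text{for }\phi\le\phi_1,$$
and (2.8) follows. ∎

## 3. Existence of the free overfall

Lemma 2.4 shows that $H\ge3/2$ is necessary. We assume this from now on.

### 3.1. Truncated variational problem

Set
$$U(y)=\min\{y^+/d,\,1\},\qquad \widehat Q(y)=Q(\min\{y,d\}),$$
$$W(y,t)=\begin{cases}\widehat Q(y)\,\chi_{\{t<1\}},&y>0,\\ \widehat Q(y)\,\chi_{\{0<t<1\}},&y\le0,\end{cases}\qquad J(\psi)=\int\big(|\nabla\psi|^2+W(y,\psi)\big)\,dx\,dy .$$
The function $W$ is locally bounded and is lower semicontinuous in $t$. Its form allows a lower free boundary only in $y<0$. On any bounded domain,
$$J(\psi_1\vee\psi_2)+J(\psi_1\wedge\psi_2)=J(\psi_1)+J(\psi_2), \tag{3.1}$$
where $\vee$ and $\wedge$ denote maximum and minimum. A *local minimizer* in an open set is a function that minimizes $J$ on every relatively compact open subset, among functions with the same boundary values.

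For functions of $y$ alone, write $E(w)=\int(w'^2+W(y,w))\,dy$.

**Lemma 3.1.** *Let $\mu\ge2$ and $w\in H^1(-\mu,\mu)$, with $0\le w\le1$, $w(-\mu)=0$ and $w(\mu)=1$. Then $E(w)\ge E(U)=2M_d$, with equality only for $w=U$.*

*Proof.* Let $b$ be the first point where $w=1$, and let $a$ be the last zero of $w$ before $b$. Put $\ell=b-\min\{a,0\}$. Then
$$E(w)\ge\frac1{b-a}+\int_{\min\{a,0\}}^b\widehat Q\ \ge\ \frac1\ell+\int_0^\ell\widehat Q .$$
The second inequality holds because $\widehat Q$ is nonincreasing, and it is strict unless $a=0$.

The derivative of the last expression is $\widehat Q(\ell)-\ell^{-2}$. It is negative for $\ell<d$ by (2.2), and it equals $d^{-2}-\ell^{-2}>0$ for $\ell>d$. So the minimum is $2M_d$, attained only at $\ell=d$. Equality throughout forces $w$ to be affine on $(0,d)$ and constant on either side. ∎

For $L,\mu\ge2$ let
$$\mathcal R=(-L,L)\times(-\mu,\mu),\qquad \psi_0=U+(1-U)\min\{x^+,1\}.$$

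**The truncated variational problem $(P_{L,\mu})$.** Minimize $J$ on $\mathcal R$ over $\psi_0+H_0^1(\mathcal R)$.

Admissible functions are extended by $U$ for $x\le-L$ and by $1$ for $x\ge L$.

### 3.2. Existence and monotonicity of the minimizer

**Proposition 3.2.** *Problem $(P_{L,\mu})$ has a largest minimizer $\psi_{L,\mu}$. It satisfies $U\le\psi_{L,\mu}\le1$ and is nondecreasing in $x$.*

*Proof.* Minimizers exist by the direct method, and by truncation they take values in $[0,1]$. They form a compact subset of $L^2(\mathcal R)$, which is closed under $\vee$ by (3.1). A minimizer $\psi$ with the greatest integral is therefore the largest one.

Lemma 3.1, applied on vertical lines, gives $J(\psi\wedge U)\ge J(U)$. By (3.1), the admissible function $\psi\vee U$ is a minimizer. Hence $\psi\ge U$.

For $t>0$ let $\psi'=\psi(x-t,y)$, which minimizes the translated problem. Since $U\le\psi\le1$ and $\psi_0$ is nondecreasing in $x$, the function $\psi\vee\psi'$ is admissible for $(P_{L,\mu})$, and $\psi\wedge\psi'$ is admissible for the translated problem. By (3.1) on $(-L,L+t)\times(-\mu,\mu)$, both are minimizers. Thus $\psi'\le\psi$. ∎

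**Proposition 3.3.** *There is a continuous local minimizer $\psi$ in $\mathbb R^2$, nondecreasing in $x$, with $U\le\psi\le1$ and*
$$\psi\to U\ \text{ as }x\to-\infty,\qquad \psi\to1\ \text{ as }x\to+\infty, \tag{3.2}$$
*locally uniformly in $y$.*

*Proof.* **Step 1.** Fix $\mu$ and consider the vertical sections $w=\psi_{L,\mu}(x,\cdot)$. There is $\delta=\delta(\mu)>0$ such that, for almost every $x$:

- if $x<0$, then $E(w)\ge2M_d$;
- if $x<0$ and $w(d/2)\ge3/4$, then $E(w)\ge2M_d+\delta$;
- if $x>0$ and $w(d/2)\le3/4$, then $E(w)\ge\delta$.

The first statement is Lemma 3.1. The second follows from its equality case by the direct method, since $U(d/2)=1/2$. The third holds because $w(d)=1$.

On the other hand, $J(\psi_{L,\mu})\le J(\psi_0)\le2M_dL+C(\mu)$. So the values of $x$ in the last two cases have total measure at most $A_\mu=C(\mu)/\delta$. Take $L=A_\mu+\mu$. By monotonicity and continuity (Lemma 6.2), there is $x_\mu$ with $|x_\mu|\le A_\mu$ and $\psi_{L,\mu}(x_\mu,d/2)=3/4$.

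The function $\psi_{L,\mu}(x+x_\mu,y)$ is a local minimizer in $(-\mu,\mu)^2$. By Lemma 6.2, these functions converge along a sequence $\mu\to\infty$ to a local minimizer $\psi$ in $\mathbb R^2$. It is nondecreasing in $x$, with $U\le\psi\le1$ and $\psi(0,d/2)=3/4$.

**Step 2.** Let $w(y)$ be the limit of $\psi$ as $x\to-\infty$ or as $x\to+\infty$. By Lemma 6.2, the convergence is locally uniform and $w$ is a local minimizer. Hence $w$ minimizes $E$ on bounded intervals, since a better profile could otherwise be inserted on a long rectangle.

Suppose $w\not\equiv1$. If $w(y_1)=1$ for some $y_1<d$, then $w=1$ on $[y_1,d]$ by minimality. So $\{w<1\}$ is a half-line $(-\infty,b)$. The function $w$ is bounded, and it is affine on each component of $\{0<w<1\}$. It therefore vanishes on some half-line $(-\infty,a]$ and is affine on $[a,b]$. Lemma 3.1 gives $w=U$.

Thus each limit is $U$ or $1$, and $\psi(0,d/2)=3/4$ yields (3.2). ∎

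### 3.3. Some properties of the free boundaries

For this $\psi$, define
$$\Omega=\{0<\psi<1\},\qquad \Gamma_1=\partial\{\psi<1\},\qquad \Gamma_0=\partial\{\psi>0\}\cap\{y<0\}.$$
Comparison with harmonic replacements shows that $\psi$ is harmonic in $\Omega$. It is therefore subharmonic in $\{\psi<1\}$ and superharmonic in $\{\psi>0\}$. Proposition 6.1 applies, with $a=\widehat Q$, to $1-\psi$ in $\{\psi>0\}$ and to $\psi$ in $\{\psi<1,\ y<0\}$.

**Lemma 3.4.** *We have $\Gamma_1=\{x=X_1(y),\ y<d\}$ and $\Gamma_0=\{x=X_0(y),\ y<0\}$, with $X_0$ and $X_1$ analytic. Moreover $X_1(y)\to-\infty$ as $y\uparrow d$, $|\nabla\psi|^2=Q(y)$ on both curves, and $\psi_x>0$ in $\Omega\cup\Gamma_0\cup\Gamma_1$.*

*Proof.* The set $\Omega$ lies in $\{y<d\}$. By (3.2), its section at each height $y<d$ is a nonempty interval $(X_0(y),X_1(y))$. So $\Omega$ is connected, and $\psi_x>0$ in $\Omega$ by the strong maximum principle.

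By (3.2) and Proposition 6.1(i), $X_1$ is bounded above on bounded subsets of $(-\infty,d)$. For the same reason, $X_0(y)$ is finite for $y<0$.

The function $\psi-y/d$ is nonnegative, superharmonic and not identically zero in $\{0<y<d\}$. By Hopf's lemma, for each $x$ there is $c>0$ such that
$$1-\psi(x,d-t)\le(1/d-c)\,t\qquad\text{for small }t>0 .$$
If $(x,d)$ belonged to $\Gamma_1$, the tangent there would be horizontal and $|\nabla\psi|^2=\widehat Q(d)=d^{-2}$, a contradiction. Hence $\Gamma_1\subset\{y<d\}$, where $\widehat Q=Q$. It also follows that $X_1(y)\to-\infty$ as $y\uparrow d$.

By Proposition 6.1(ii), both free boundaries are analytic and $|\nabla\psi|^2=Q(y)$ on them. Suppose $\psi_x=0$ at one of their points. The tangent there is horizontal, and tangential differentiation of $|\nabla\psi|^2=Q(y)$ gives $\psi_{xy}=0$. This contradicts Hopf's lemma for $\psi_x$.

So every point of $\Gamma_i$ is the endpoint $X_i(y)$ of its section, and $X_i$ is analytic. ∎

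### 3.4. Continuous and smooth fit conditions

**Lemma 3.5.** *The limit $X_0(0-)$ exists and is finite. After a horizontal translation making it $0$, we have $\partial\Omega=N\cup\Gamma_0\cup\Gamma_1$, and $\psi$ solves (2.1).*

*Proof.* In the open set $\{\psi<1\}$, which contains $\overline{\Gamma_0}$, $\Delta\psi$ is a nonnegative Radon measure. Its restriction to $\Gamma_0$ is $\sqrt Q\,ds\ge\sqrt{2H}\,ds$. So $\Gamma_0$ has finite length in bounded sets. Since also $X_0<X_1$, the limit $X_0(0-)$ exists in $[-\infty,\infty)$.

Suppose that it is $-\infty$. Take a test function $\chi\ge0$ supported in $\{|y|<d/2\}$, with $\int\chi(x,0)\,dx=1$. For large $n$, the curve $\Gamma_0+(n,0)$ crosses all vertical lines through the support of $\chi$, at heights tending to $0$. By (3.2),
$$\frac1d=\int U\Delta\chi=\lim_{n\to\infty}\int\psi(x-n,y)\,\Delta\chi\ \ge\ \sqrt{2H}.$$
This contradicts $2H=d^{-2}+2d$.

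Now translate so that $X_0(0-)=0$. If $x<0$, then $\psi$ vanishes in a lower half-disc centered at $(x,0)$. If $x>0$, then $\psi>0$ almost everywhere near $(x,0)$. If we had $\psi(x,0)=0$ in this case, then $W(y,\psi)$ would take its largest value $\widehat Q$ almost everywhere in a small disc. By minimality $\psi$ would be harmonic in the disc, and so positive there. This contradiction proves the lemma. ∎

Define $Z$ as in Section 2.1. Since $\psi_x>0$, we may take $0<\theta<\pi$ in $\Sigma$. On the open bed $\psi_y\ge1/d$, so $\theta=0$ there.

**Lemma 3.6.** *The function $G$ is continuous at $f=0$, and $Z$ is a falling stream. In particular $\Gamma_0$ leaves the bed tangentially, with velocity $(\sqrt{2H},0)$.*

*Proof.* Consider $G(s^2)$ for small $s$ in the first quadrant. It is real on the imaginary axis, so it extends by reflection to a holomorphic function $G_1$ in an upper half-disc. The imaginary part of $G_1$ is bounded.

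Relation (2.3) holds on the analytic curve $\Gamma_0$, where $q\ge\sqrt{2H}$. So the values of $\operatorname{Re}G_1$ on the punctured diameter extend to a Lipschitz function. The Schwarz integral provides a holomorphic function $G_2$, continuous up to the diameter, with the same real part there.

The difference $G_1-G_2$ extends by reflection to a punctured disc, with bounded imaginary part. Its singularity is therefore removable. Hence $G$ is continuous at $0$, with $\theta=0$ and $q^2=Q(0)$. The other conditions in Definition 2.1 follow from Lemmas 3.4 and 3.5. ∎

### 3.5. Completion of the existence proof

*Proof of Theorem 1.1.* As $\phi\to-\infty$, $y(\phi,1)\to d$, and so $y-d\psi\to0$ uniformly. Since $q\ge1/d$ on the free part, Lemma 2.2 gives
$$Z'\to d\quad\text{as }\phi\to-\infty,\ \text{ and all derivatives of }Z'\text{ tend to }0. \tag{3.3}$$
In particular $P-(d-y)\to0$, and (2.4) gives $M=M_d$. Lemma 2.3 applies downstream.

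The pressure $P=H-y-q^2/2$ is superharmonic. It vanishes on the free surfaces and at the brink, and it has nonnegative limits at both ends. On the open bed $P_y=-1$, which excludes a minimum there. Hence $P>0$ in $\Omega$.

By Hopf's lemma, $\nabla P$ is a negative multiple of $\nabla\psi$ on $\Gamma_1$ and a positive multiple on $\Gamma_0$. Now $\psi_x>0$ on both curves, and
$$uu_x+vu_y=-P_x .$$
So $u$ increases strictly along $\Gamma_1$, from $1/d$ to $M_d$, and decreases strictly along $\Gamma_0$, from $\sqrt{2H}$ to $M_d$. On the open bed $u_y=v_x=0$. The maximum principle and Hopf's lemma give $1/d<u<\sqrt{2H}$ in $\Omega$.

Thus both surfaces are graphs over $x$, with slope $v/u<0$. They extend to $x=+\infty$ by (1.5), so we have a solution. Along $\Gamma_0$ the derivative of $u$ is negative and that of $q$ is positive. Since $\cos\theta=u/q$ and $\zeta'=-\tan\theta$, this gives $\zeta''<0$.

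Finally, (2.4) and the Cauchy–Schwarz inequality give
$$M_d=\int_0^{\eta(0)}(u^2+P)(0,y)\,dy>\frac1{\eta(0)} .$$
Together with $dM_d=1+1/(2F^2)$ and $\eta<d$, this is (1.2). ∎

## 4. Uniqueness of the free overfall

Let $\psi$ be the solution just constructed. Let $\tilde\psi$ be any solution with the same $H$, and mark its quantities by a tilde. For $t\ge0$ put $\psi^t(x,y)=\psi(x+t,y)$. Choose $D$ so that Lemma 2.3 applies to both solutions.

Since $\psi^t$ is nondecreasing in $y$, the inequality $\tilde\psi\le\psi^t$ holds on a vertical line once it holds on the part of that line in $\overline{\tilde\Omega}$. We first show that this inequality propagates to both ends of the flow.

**Lemma 4.1.** *If $\tilde\psi\le\psi^t$ on $\{x=0\}$, then $\tilde\psi\le\psi^t$ in $\{x\le0\}$.*

*Proof.* It suffices to work in the quadrant $\{x\le0,\ y\ge0\}$. For $\lambda>1$ put
$$\psi_\lambda(x,y)=\psi^t(\lambda x,\lambda y)\ge\min\{\lambda y/d,\,1\}.$$
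We show that $\tilde\psi\le\psi_\lambda$ for all $\lambda>1$. The lemma then follows as $\lambda\downarrow1$.

By (2.8) and the $C^1$ regularity, $\tilde\psi\le Cy$ in the quadrant. So the set of $\lambda>1$ for which the inequality fails is bounded, and it is open. Suppose it is nonempty, and let $\lambda>1$ be its supremum.

Then $\tilde\psi\le\psi_\lambda$, and there are $\lambda_n\to\lambda$ and points $z_n$ with $\tilde\psi(z_n)>\psi_{\lambda_n}(z_n)$. By (2.8) these points are bounded. We may assume that $z_n\to z_*=(x_*,y_*)$, where
$$\tilde\psi(z_*)=\psi_\lambda(z_*),\qquad 0\le\lambda y_*\le\eta(\lambda x_*+t).$$

The set $\mathcal D=\{x<0,\ 0<\lambda y<\eta(\lambda x+t)\}$ is connected and is contained in $\tilde\Omega$. In it, $\psi_\lambda-\tilde\psi$ is harmonic and nonnegative. This function is not identically zero, by (2.8), so it is positive. Three positions of $z_*$ remain.

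**Case 1: $y_*>0$ and $x_*<0$.** Then $z_*$ lies on the upper surfaces of both $\psi_\lambda$ and $\tilde\psi$. From $1-\psi_\lambda\le1-\tilde\psi$ we get $|\nabla\psi_\lambda|\le|\nabla\tilde\psi|$ at $z_*$, that is,
$$\lambda^2Q(\lambda y_*)\le Q(y_*).$$
This is impossible, because $y^2Q(y)$ increases strictly on $[0,d]$ and $\lambda y_*<d$.

**Case 2: $y_*>0$ and $x_*=0$.** Since $\psi_y>0$ in $\overline\Omega$, we have $\tilde\psi(z_*)\le\psi^t(0,y_*)<\psi_\lambda(z_*)$, a contradiction.

**Case 3: $y_*=0$.** On the bed, $\psi_{\lambda_n}\ge0=\tilde\psi$. The mean value theorem on the vertical segment below $z_n$ gives, in the limit,
$$\partial_y(\psi_\lambda-\tilde\psi)(z_*)\le0 .$$
If $x_*<0$, this contradicts Hopf's lemma. If $x_*=0$, then $\psi^t(0,0)=0$, and the hypothesis gives $\tilde\psi_y\le\psi^t_y<\lambda\psi^t_y=\partial_y\psi_\lambda$ at the origin. This is again a contradiction. ∎

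**Lemma 4.2.** *If $\tilde\psi\le\psi^t$ on $\overline{\tilde\Omega}\cap\{y=-D\}$, then $\tilde\psi\le\psi^t$ in $\{y\le-D\}$.*

*Proof.* Put $\xi=\tilde X-X+t$ on $(-\infty,-D]\times[0,1]$. We know that $\xi\ge0$ at $y=-D$, and we must prove that $\xi\ge0$ everywhere.

In the variables $(y,p)$, the closedness of the form in (2.4) reads $\partial_yu=\partial_pP$. So the field
$$B=(u-\tilde u,\ \tilde P-P)$$
is divergence free, and its second component vanishes at $p=0$ and $p=1$.

The function $\mathcal F(a,b)=(1+a^2)/(2b)$ is strictly convex for $b>0$, and
$$\nabla\mathcal F(X_y,X_p)=(-u,\ P-Q/2).$$
Hence $B\cdot\nabla\xi\ge0$, with equality only where $\nabla\xi=0$. With $\xi_-=\min\{\xi,0\}$, the divergence theorem gives
$$\int_{-T}^{-D}\!\!\int_0^1B\cdot\nabla\xi_-\,dp\,dy=\int_0^1\big[(\tilde u-u)\,\xi_-\big]_{y=-T}\,dp .$$

By Lemma 2.4, $\tilde M\ge M_d=M$. If $\tilde M>M$, then $\xi\to+\infty$ by (1.5), and the right side vanishes for large $T$. If $\tilde M=M$, then $\xi$ is bounded and $\tilde u-u\to0$, so the right side tends to $0$. In both cases $\nabla\xi_-=0$, and hence $\xi_-=0$. ∎

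*Proof of Theorem 1.2.* The set $\mathcal K=\overline{\tilde\Omega}\cap\{x\ge0,\ y\ge-D\}$ is compact, and $\psi^t=1$ on it for large $t$. Let $t\ge0$ be the least number such that $\tilde\psi\le\psi^t$ on $\mathcal K$. By Lemmas 4.1 and 4.2, $\tilde\psi\le\psi^t$ in the whole plane. We claim that the two functions agree on a nonempty open subset of $\tilde\Omega$.

**Case 1: $t=0$.** In a small upper half-disc centered at the brink, $\psi$ is harmonic and $\tilde\psi$ is subharmonic. Both vanish at the brink, and both have vertical derivative $\sqrt{2H}$ there. Hopf's lemma forces $\psi=\tilde\psi$ in the half-disc.

**Case 2: $t>0$.** There are $t_n\uparrow t$ and $z_n\in\mathcal K$ with $\tilde\psi(z_n)>\psi^{t_n}(z_n)$. A limit point $z_*\in\mathcal K$ lies in the closure of $\{\psi^t<1\}$, and $\tilde\psi(z_*)=\psi^t(z_*)=:p$. It also lies in the closure of $\{\psi^t>0\}$, because this set contains $\tilde\Omega$.

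If $0<p<1$, the claim follows from the strong maximum principle. If $p=1$, then $z_*$ lies on both upper surfaces. If $p=0$, then $z_*$ lies on the lower free surface of $\psi^t$, since its abscissa exceeds $-t$. It is then below the level of the bed, so it lies on $\tilde\Gamma_0$ as well.

In the last two situations, one fluid domain contains the other near $z_*$. The two surfaces are smooth and tangent there, and the two gradients agree by the Bernoulli condition. Hopf's lemma in the smaller domain proves the claim.

By the claim and analytic continuation, $\tilde Z(f)=Z(f+f_0)-t$ for some real $f_0$. Hence $\tilde\psi=\psi^t$. Then $\zeta(t)=\tilde\zeta(0)=0$, which forces $t=0$. ∎

## 5. Asymptotic behavior of the free overfall

*Proof of Theorem 1.3.* By (3.3) and Lemma 2.3, only (1.3) remains. We work in $\Sigma$ as $\phi\to-\infty$, where $x\sim d\phi$. Put
$$\varepsilon(\phi)=d-y(\phi,1),\qquad k=-y_\phi=q^{-1}\sin\theta .$$
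The function $k$ is positive and harmonic, it vanishes on the bed, and $k(\phi,1)=\varepsilon'(\phi)$. By (2.3),
$$k_\psi=\beta k\ \text{ on }\psi=1,\qquad \beta=q^{-3}\cos\theta-\tau_\psi .$$
By (3.3), $\beta\to d^3$ and its derivatives tend to $0$. Harnack's inequality up to the boundary, for Dirichlet and Robin conditions, gives
$$C_r^{-1}\varepsilon'(\phi_0)\,\psi\le k(\phi,\psi)\le C_r\,\varepsilon'(\phi_0)\,\psi\qquad\text{for }|\phi-\phi_0|\le r, \tag{5.1}$$
whenever $\phi_0\le-r-2$.

**Case 1: $F>1$.** Here $\kappa\cot\kappa=d^3$. Let $A(\phi)=\int_0^1k\sin(\kappa\psi)\,d\psi$, which is comparable to $\varepsilon'$ by (5.1). Integration by parts gives
$$A''=\kappa^2A-(\beta-d^3)\,\varepsilon'\sin\kappa=(\kappa^2+o(1))A .$$
Both $A$ and $A'$ tend to $0$ at $-\infty$, so $A'>0$ far upstream. Multiplying by $A'$ and integrating from $-\infty$, we get $A'/A\to\kappa$. Thus $\log\varepsilon'\sim\kappa\phi$, and so $\log\varepsilon\sim\kappa\phi\sim\kappa x/d$.

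**Case 2: $F=1$.** Let $\phi_n\to-\infty$. By (5.1) and the Schauder estimates, a subsequence of $k(\cdot+\phi_n,\cdot)/\varepsilon'(\phi_n)$ converges in $C^2_{\rm loc}(\overline\Sigma)$ to a harmonic function $K\ge0$, with
$$K(\phi,0)=0,\qquad K_\psi(\phi,1)=K(\phi,1),\qquad K(0,1)=1.$$
The integral $\int_0^1\psi K\,d\psi$ is a nonnegative affine function of $\phi$, and so it is constant. By (5.1), $K$ is bounded.

With these boundary conditions, $-\partial_\psi^2$ has lowest eigenvalue $0$, with eigenfunction $\psi$. The coefficient of $K$ along any other eigenfunction is a bounded solution of $a''=\nu a$ with $\nu>0$, so it vanishes. Hence $K=\psi$ for every subsequence. Therefore, uniformly in $\psi$,
$$k=(\psi+o(1))\,\varepsilon',\qquad k_\phi=o(\varepsilon').$$

Write $\omega=1-Z'=j+ik$, where $j=1-y_\psi$. We have $\int_0^1j\,d\psi=\varepsilon$ and $j_\psi=-k_\phi$. Hence
$$j=\varepsilon+o(\varepsilon'),\qquad \int_0^1j^2\,d\psi=\varepsilon^2+\int_0^1(j-\varepsilon)^2\,d\psi=\varepsilon^2+o(\varepsilon'^2).$$
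Now use (2.5) and (2.6) with $h=c=1$ and $2M=3$:
$$\varepsilon^2=\operatorname{Re}\int_0^1\frac{\omega^2}{1-\omega}\,d\psi=\int_0^1(j^2-k^2)\,d\psi+\operatorname{Re}\int_0^1\frac{\omega^3}{1-\omega}\,d\psi .$$
Since $\omega=\varepsilon+O(\varepsilon')\to0$, the last term equals
$$(1+o(1))\varepsilon^3+O(\varepsilon^2\varepsilon'+\varepsilon'^3)=\varepsilon^3+o(\varepsilon^3+\varepsilon'^2).$$
It follows that $\varepsilon'^2\sim3\varepsilon^3$. So $(\varepsilon^{-1/2})'\to-\sqrt3/2$, and $\varepsilon\sim4/(3\phi^2)\sim4/(3x^2)$. ∎

## 6. Appendix

We quote the following results of Alt and Caffarelli [1, §§3 and 8].

**Proposition 6.1.** *Let $a$ be a Lipschitz function on a disc $B\subset\mathbb R^2$, bounded between positive constants. Let $w\ge0$ minimize $\int_B(|\nabla w|^2+a\chi_{\{w>0\}})$ among functions with the same boundary values.*

*(i) There is $c>0$, depending only on the bounds for $a$, such that if $w\le cr$ in a disc $B_r\Subset B$, then $w=0$ in the concentric disc $B_{r/2}$.*

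*(ii) The set $B\cap\partial\{w>0\}$ is locally a $C^{1,\alpha}$ curve with $\{w>0\}$ on one side. From that side, $w$ is $C^1$ up to the curve, and $|\nabla w|^2=a$ on it. The curve is analytic wherever $a$ is analytic.*

The next lemma follows the compactness argument of [1].

**Lemma 6.2.** *Local minimizers of $J$ with values in $[0,1]$ are uniformly bounded in $H^1$ and $C^{1/2}$ on compact subsets of their domain. A locally uniform limit of such functions is a local minimizer.*

*Proof.* Let $\bar\psi$ be the harmonic replacement of a local minimizer $\psi$ in $B_r$. Minimality gives
$$\int_{B_r}|\nabla(\psi-\bar\psi)|^2\le Cr^2 ,$$
with $C$ locally uniform. Since $0\le\bar\psi\le1$, this gives the interior $H^1$ bound. It also gives, for $\rho<r$,
$$\int_{B_\rho}|\nabla\psi|^2\le C(\rho/r)^2\int_{B_r}|\nabla\psi|^2+Cr^2 .$$
Iteration yields $\int_{B_\rho}|\nabla\psi|^2\le C\rho$, and Morrey's lemma gives the Hölder bound.

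Let $\psi_n\to\psi$ locally uniformly, and hence weakly in $H^1_{\rm loc}$. Let $w-\psi\in H_0^1(O)$, with $O$ relatively compact. For $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, compare $\psi_n$ with
$$w_n=w+(1-\chi)(\psi_n-\psi).$$
Expanding the squares gives
$$\liminf_{n\to\infty}\int_O\big(|\nabla\psi_n|^2-|\nabla w_n|^2\big)\ge\int_O\big(|\nabla\psi|^2-|\nabla w|^2\big).$$
Also $w_n=w$ where $\chi=1$, and $W$ is lower semicontinuous in its second argument. Hence, on $O$,
$$J(\psi)\le J(w)+C\,|O\cap\{\chi<1\}| .$$
The last term can be made arbitrarily small. ∎
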